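\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\def\ef{\mathbb{F}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\e{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Qex}{Qex}

\begin{document}

\title{The asymptotic number of maximally mixed halves of a quantum state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest proportion of $k$-subsets on which a state of $2k$ qubits
can be maximally mixed tends to $\prod_{i\geq 1}(1-4^{-i})=0.6885\dots$
We also show that no state has asymptotically smaller average purity over balanced
bipartitions than a random one.
\end{abstract}

\section{Introduction}
\label{introsection}

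A state of $n\geq 2$ qubits can be maximally mixed on all subsets of size
$\lfloor n/2\rfloor$ only for $n=2,3,5,6$ (see~\cite{HS,Scott,HGS}). This leads to the
question of how many of those subsets can be maximally mixed~\cite{ZNSZ}.
Denote by $\Qex_q(n)$ the largest possible number, taken over all unit vectors of
$(\CC^q)^{\otimes n}.$ We find the asymptotic answer for even length:

\begin{Theorem}
\label{maintheorem}
For every prime power $q$ we have
$$\lim_{k\to\infty}\frac{\Qex_q(2k)}{\binom{2k}{k}}=\prod_{i\geq 1}(1-q^{-2i}).$$
The limit is attained by stabilizer states. For qubits it equals $0.688537\dots$
\end{Theorem}

The problem is studied for qubits by Zhang, Ning, Shi and Zhang~\cite{ZNSZ}. They
prove $\Qex_2(8)=56,$ derive upper bounds from Tur\'an numbers of hypergraphs, and
obtain from random graph states a proportion which tends to
$\prod_{i\geq 1}(1-2^{-i})=0.2887\dots$ To our knowledge no upper bound staying away
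from $1$ was known. Scott's bound~\cite{Scott} and its
extensions~\cite{HG,ZZ} show that some subset must fail when $n$ is large, but not that
a positive proportion does. The classical counterpart, the number of bases of a matroid
representable over a given field, is treated in~\cite{PWW}, and products of the
same type occur in~\cite{EIL}.
\par
An older way to measure how close a state comes to the ideal is the average of the
purity $\tr\rho_A^2$ of its reductions over all sets $A$ of size
$k=\lfloor n/2\rfloor$ (see~\cite{Scott,FFPP}). Let $\pi_q(n)$ be the minimum of this
average. Its quotient by the trivial bound $q^{-k}$ lies between $1$ and $2$ and has been
studied as a measure of frustration~\cite{FFMPP}. As far as we know its limit had not been
determined. It is $2$ for even $n$ and $1+1/q$ for odd $n$:

\begin{Theorem}
\label{puritytheorem}
Let $q\geq 2$ be an integer and $k=\lfloor n/2\rfloor\geq 4.$ Then
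$$1-\frac{3q^2\log_2k}{\sqrt{k}}\leq\frac{\pi_q(n)}{q^{-k}+q^{k-n}}\leq 1.$$
\end{Theorem}

Theorem~\ref{maintheorem} is a special case of a statement about codes.
Our terminology is as follows.

\begin{Definition}
\label{worddef}
Fix $q^2$ unitary operators on $\CC^q$ which include the identity and are pairwise
orthogonal under $\tr(U^{\dagger}V).$ A {\bf word} $E$ is a tensor product of $n$ of
them. Its {\bf support} is the set of coordinates whose factor is not the identity, and
its {\bf weight} $\wt(E)$ is the size of the support. A word {\bf avoids} a set of
coordinates if its support is disjoint from that set.
\par
A {\bf code} of length $n$ and dimension $K\geq 1$ is a $K$-dimensional subspace of
$(\CC^q)^{\otimes n}.$ We write $P$ for its projector and $\rho=P/K.$ A {\bf state} is a
code of dimension $1.$
\end{Definition}

\begin{Definition}
\label{puredef}
A set $A$ of coordinates is {\bf pure} for the code if $PEP=0$ for all words $E\neq I$
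with support in $A.$ Let $p_a$ be the proportion of pure sets among the $a$-sets, and put
$$M_a=q^{n-2a}/K.$$
\end{Definition}

Thus $A$ is pure precisely if every unit vector of the code is maximally mixed on $A.$
The code is pure of distance $>k$ precisely if $p_k=1,$ and the quantum Singleton bound for
such a code reads $M_k\geq 1.$

\begin{Theorem}
\label{codetheorem}
Let $q\geq 2,$ $k\geq 4$ and $M=M_k\geq 1.$ Every code satisfies
$$p_k\leq\prod_{i\geq 1}\Bigl(1-\frac{q^{-2i}}{M}\Bigr)+\frac{4\log_2k}{\sqrt{k}}.$$
If $q$ is a prime power, $K$ a power of $q$ and $M$ a power of $q^2,$ then some stabilizer
code of this length and dimension has
$p_k\geq\prod_{i\geq 1}(1-q^{-2i}/M)-q^{-k}.$
\end{Theorem}

For states of odd length we do not obtain the limit, but the remaining gap is small:

\begin{Theorem}
\label{oddtheorem}
Let $q$ be a fixed prime power and $k\to\infty.$ Then
$$\prod_{i\geq 1}(1-q^{-2i})-o(1)\leq\frac{\Qex_q(2k+1)}{\binom{2k+1}{k}}
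\leq\frac{(q^3-1)(q+1)(q^2-1)}{q^3(q^3+q^2-1)}+o(1).$$
For qubits the two constants are $0.6885\dots$ and $63/88=0.7159\dots$
\end{Theorem}

The method has a parallel in the non-existence proof for $[[13,5,4]]$-codes by Bierbrauer,
Marcugini and Pambianco~\cite{BMP}. They regard a stabilizer code as a set of lines, project
from two of the lines, and count how the others are distributed in the factor space.
We project from almost half of the lines, chosen at random, and do the count in a form which
makes sense for arbitrary codes. No stabilizer structure is assumed in any of the upper bounds
on $p_k,$ and they hold for all integers $q\geq 2.$ Throughout we write $Q=q^2.$

\section{The purity of a set of coordinates}
\label{puresection}

\begin{Definition}
\label{massdef}
For a set $A$ of coordinates put
$$\mu(A)=\sum_{E\text{ avoids }A}|\tr(\rho E)|^2,\qquad
\chi(A)=\frac{1}{K}\sum_{\supp E\subseteq A}\tr(PEPE^{\dagger}).$$
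We call $\mu(A)$ the {\bf mass} of $A.$
\end{Definition}

The identity word contributes $1$ to both sums, and all terms are nonnegative as
$\tr(PEPE^{\dagger})$ is the squared Hilbert--Schmidt norm of $PEP.$ The next lemma is the
quantum MacWilliams identity~\cite{SL} in the form given by Rains~\cite{Rains}. We denote by
$\rho_S$ the reduction of $\rho$ to $S$ and by $A^c$ the complement of $A.$

\begin{Lemma}
\label{macwlemma}
If $|A|=a,$ then $\mu(A)=q^{n-a}\tr(\rho_{A^c}^2)=M_a\chi(A).$
\end{Lemma}
\begin{proof}
The words avoiding $A$ yield an orthogonal basis of the operators on $A^c,$ each of squared
norm $q^{n-a}.$ The first equation is Parseval's formula for $\rho_{A^c}.$
The words with support in $A$ yield an orthogonal basis of the operators on $A,$ so that
$\sum_{\supp E\subseteq A}EPE^{\dagger}=q^a\,I_A\otimes\tr_AP.$ Multiply by $P$ and take the
trace. This gives $\chi(A)=Kq^a\tr(\rho_{A^c}^2),$ hence the second equation.
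\end{proof}

\begin{Lemma}
\label{chilemma}
Let $|A|=a$ and $b\notin A.$
\begin{enumerate}
\item
$\chi(A)\geq 1,$ with equality if and only if $A$ is pure.
\item
$\chi(A)\leq\chi(A\cup\lbrace b\rbrace)\leq Q\chi(A),$ equivalently
$\mu(A)/Q\leq\mu(A\cup\lbrace b\rbrace)\leq\mu(A).$
\item
For a state we have $\chi(A)=\mu(A^c)=q^a\tr(\rho_A^2).$
\end{enumerate}
\end{Lemma}
\begin{proof}
The first claim is clear from the definition. When $A$ grows, the sum defining $\chi$ gains
terms and the sum defining $\mu$ loses terms. The second claim follows from this,
Lemma~\ref{macwlemma} and $M_{a+1}=M_a/Q.$ If $K=1,$ then
$\tr(PEPE^{\dagger})=|\tr(\rho E)|^2,$ so $\chi(A)=\mu(A^c).$ Apply
Lemma~\ref{macwlemma} to $A^c.$
\end{proof}

In particular subsets of pure sets are pure.

\section{The structure of the proof}
\label{structuresection}

Consider for a moment a stabilizer state, with $q$ prime. In the language of~\cite{BMP} it is
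a system of $n$ codelines in $PG(n-1,q).$ The words with $\tr(\rho E)\neq 0$ correspond to
the linear forms, and such a word avoids $A$ if the form vanishes on the codelines in $A.$
So $\mu(A)$ counts the forms on the factor space modulo those codelines, and $A$ is pure if
they are in general position. A pure set $A$ stays pure after adding $b$ precisely if
codeline $b$ projects to a line of the factor space.
\par
A line is annihilated by a fraction $1/Q$ of all forms, the zero form included. If all
remaining codelines projected to lines, the nonzero forms would therefore vanish on less than
a fraction $1/Q$ of them on average. We will see that for a random $A$ this is almost never
the case to a noticeable extent, the reason being that a form with few zeros is unlikely to
vanish on $A.$ A definite share of the codelines must then collapse under the projection.
\par
We return to arbitrary codes and make this precise.

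\begin{Definition}
\label{excessdef}
Fix $a<n$ and put $N=n-a.$ The {\bf excess} $x(E)$ of a word is defined by
$\wt(E)=(1-1/Q)N(1+x(E)).$ For an $a$-set $A$ let
$$h(A)=\sum_{E\text{ avoids }A}|\tr(\rho E)|^2\max\lbrace x(E),0\rbrace .$$
\end{Definition}

The following is Plotkin's averaging argument in the factor space. By $\EE_b$ we mean the
average over all $b\notin A.$

\begin{Proposition}
\label{averageprop}
For each $a$-set $A$ we have
\begin{align}
\EE_b\,\mu(A\cup\lbrace b\rbrace)&\geq\frac{\mu(A)}{Q}+\Bigl(1-\frac{1}{Q}\Bigr)(1-h(A)),
\label{mueq}\\
\EE_b\,\chi(A\cup\lbrace b\rbrace)&\geq\chi(A)+\frac{Q-1}{M_a}\,(1-h(A)).
\label{chieq}
\end{align}
\end{Proposition}
\begin{proof}
A word $E$ which avoids $A$ also avoids $b$ with probability
$$1-\frac{\wt(E)}{N}=\frac{1}{Q}-\Bigl(1-\frac{1}{Q}\Bigr)x(E).$$
Multiply by $|\tr(\rho E)|^2$ and sum over these words. The identity has $x(I)=-1$ and
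$|\tr\rho|^2=1,$ and for all other words we use $x(E)\leq\max\lbrace x(E),0\rbrace.$ This
proves~(\ref{mueq}). Division by $M_{a+1}=M_a/Q$ gives~(\ref{chieq}).
\end{proof}

The term $h(A)$ is bounded in Section~\ref{heavysection}, and Section~\ref{boundsection}
draws the consequences. Codes meeting the bound are found in Section~\ref{hermsection}.

\section{Excluding heavy words}
\label{heavysection}

From now on let $4\leq k\leq n/2$ and $\e=3/\sqrt{k}.$ We write $\EE_A$ for the average over
all $a$-sets, $f_a=\EE_A\,\chi(A),$ and ${\bf 1}[\,\cdot\,]$ for the indicator of an event.

\begin{Proposition}
\label{heavyprop}
Let $k/2\leq a\leq k.$ Then $\EE_A\,h(A)\leq\e M_af_a,$ and for each $c\geq 1$
$$\EE_A\,{\bf 1}[\chi(A)\leq c]\,h(A)\leq\e M_ac.$$
\end{Proposition}
\begin{proof}
Put $j=\lceil\sqrt{k}/2\rceil .$ Then $j\leq k/2\leq a$ and $N=n-a\geq k,$ whence
\begin{equation}
\label{epseq}
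\frac{2j}{N}+\frac{1}{2j}\leq\frac{2}{\sqrt{k}}+\frac{1}{\sqrt{k}}=\e .
\end{equation}
Call a word {\bf heavy} if $x(E)>2j/N.$ The words which are not heavy contribute at most
$(2j/N)\mu(A)=(2j/N)M_a\chi(A)$ to $h(A).$
\par
To deal with the heavy words, choose $A$ in two stages: first a random $(a-j)$-set $B,$ then
$j$ further coordinates one after the other. Let $E$ be a heavy word of weight $w$ and excess
$x$ which avoids $B.$ If $w>N,$ it cannot avoid $A.$ Otherwise it does so with conditional
probability $\prod_{i=1}^j(1-w/(N+i)).$ For $1\leq i\leq j$ we have $i<Nx/2$ and
$N+i\leq 2N.$ Together with $Q-1\geq 3$ this shows
$$Q\Bigl(1-\frac{w}{N+i}\Bigr)=1-\frac{(Q-1)(Nx-i)}{N+i}\leq 1-\frac{3x}{4}\leq e^{-3x/4}.$$
The product of $x$ and the conditional probability is therefore at most
$$Q^{-j}xe^{-3jx/4}\leq Q^{-j}\,\frac{4}{3ej}\leq\frac{Q^{-j}}{2j}.$$
Summing over the heavy words which avoid $B,$ we see that the expected contribution of heavy
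words to $h(A),$ given $B,$ is at most
$$\frac{Q^{-j}\mu(B)}{2j}=\frac{M_a\chi(B)}{2j}.$$
Here we used $M_{a-j}=Q^jM_a.$ By Lemma~\ref{chilemma} we have $\chi(B)\leq\chi(A).$
In particular $f_{a-j}\leq f_a,$ and the first claim follows from~(\ref{epseq}). Also
${\bf 1}[\chi(A)\leq c]\leq{\bf 1}[\chi(B)\leq c].$ The left side of the second claim is
thus at most $(2j/N)M_ac+M_ac/(2j),$ and~(\ref{epseq}) applies again.
\end{proof}

\section{The bounds for arbitrary codes}
\label{boundsection}

Let $T=\lceil\log_4k\rceil .$ As $k\geq 4$ we have $T\leq k/2,$ $T\leq\log_2k$ and
$Q^{-T}\leq 1/k.$ Proposition~\ref{heavyprop} is therefore available for
$k-T\leq a\leq k.$ Put $M=M_k,$ so that $M_{k-i}=Q^iM.$

\begin{Lemma}
\label{steplemma}
For $k-T\leq a<k$ we have $p_{a+1}\leq(1-1/M_a)p_a+\e .$
\end{Lemma}
\begin{proof}
Let $A$ be a pure $a$-set and $\beta(A)$ the proportion of those $b\notin A$ for which
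$A\cup\lbrace b\rbrace$ is not pure. By Lemma~\ref{chilemma} we have
$\chi(A\cup\lbrace b\rbrace)\leq Q$ for these $b,$ and $\chi(A\cup\lbrace b\rbrace)=1$ for the
others. Hence $\EE_b\,\chi(A\cup\lbrace b\rbrace)\leq 1+(Q-1)\beta(A).$ Comparison
with~(\ref{chieq}) yields
$$\beta(A)\geq\frac{1-h(A)}{M_a}.$$
Since subsets of pure sets are pure, $p_a-p_{a+1}=\EE_A\,{\bf 1}[\chi(A)=1]\,\beta(A).$
By Proposition~\ref{heavyprop} with $c=1$ this is at least $p_a/M_a-\e .$
\end{proof}

\begin{Proposition}
\label{upperprop}
If $M\geq 1,$ then $p_k\leq\prod_{i\geq 1}(1-Q^{-i}/M)+4(\log_2k)/\sqrt{k}.$
\end{Proposition}
\begin{proof}
Start from $p_{k-T}\leq 1$ and apply Lemma~\ref{steplemma} $T$ times. All factors
$1-1/M_a$ lie between $0$ and $1,$ so
$$p_k\leq\prod_{i=1}^T\Bigl(1-\frac{Q^{-i}}{M}\Bigr)+T\e .$$
The finite product exceeds the infinite one by at most $\sum_{i>T}4^{-i}\leq 1/(3k).$
Finally $T\e+1/(3k)\leq 4(\log_2k)/\sqrt{k}.$
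\end{proof}

\begin{Proposition}
\label{purityprop}
We have $f_k\geq(1+1/M)\bigl(1-3Q(\log_2k)/\sqrt{k}\bigr)$ whenever $M\geq 1.$
\end{Proposition}
\begin{proof}
Average~(\ref{chieq}) over all $a$-sets and use the first part of
Proposition~\ref{heavyprop}. As $f_a\leq f_k,$ we obtain for $k-T\leq a<k$
$$f_{a+1}\geq f_a+\frac{Q-1}{M_a}-(Q-1)\e f_k.$$
Add up these $T$ inequalities and use $f_{k-T}\geq 1$:
$$\bigl(1+(Q-1)T\e\bigr)f_k\geq 1+\frac{1-Q^{-T}}{M}
\geq\Bigl(1+\frac{1}{M}\Bigr)\Bigl(1-\frac{1}{k}\Bigr).$$
Hence $f_k\geq(1+1/M)(1-1/k-(Q-1)T\e).$ Both $1/k$ and $T\e$ are at most
$3(\log_2k)/\sqrt{k}.$
\end{proof}

\section{Hermitian self-dual codes}
\label{hermsection}

In this section $q$ is a prime power, and orthogonality in $\ef_Q^n$ refers to the Hermitian
form $\sum_iu_iv_i^q.$ We need two standard facts.
\par
The first is the construction of stabilizer codes (\cite{CRSS} for $q=2,$ \cite{KKKS} in
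general). Take the Pauli operators over $\ef_q$ in Definition~\ref{worddef}. The words can
then be labelled by the vectors of $\ef_Q^n,$ preserving supports, such that each
self-orthogonal linear $[n,r]_Q$-code $D$ yields a stabilizer code of dimension $q^{n-2r}$
with $|\tr(\rho E)|=1$ for $E\in D$ and $\tr(\rho E)=0$ otherwise. In particular $\mu(A)$ is
the number of vectors of $D$ which vanish on $A.$
\par
The second is the enumeration in unitary geometry (see~\cite{Wan}). Put $c_i=1-(-q)^{-i}.$
Nondegenerate Hermitian spaces over $\ef_Q$ of equal dimension are isometric. In dimension $s$
there are $q^{s^2}c_1c_2\cdots c_s$ isometries, and in dimension $s+2t$ the number of
totally isotropic subspaces of dimension $t$ is
$$I(s,t)=q^{2st+t^2}\,\frac{c_{s+1}c_{s+2}\cdots c_{s+2t}}{c_2c_4\cdots c_{2t}}.$$

\begin{Lemma}
\label{countlemma}
Let $s\geq 1,$ $t\geq 0,$ $\ell=s+t,$ and let $S$ be a set of $s$ coordinates of
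$\ef_Q^{2\ell}.$ A uniformly random self-dual $[2\ell,\ell]_Q$-code projects onto
$\ef_Q^S$ with probability at least $(1-q^{-s})\prod_{i>t}(1-q^{-2i}).$
\end{Lemma}
\begin{proof}
Write the ambient space as an orthogonal sum $V\perp W,$ where $V=\ef_Q^S$ and
$\dim W=s+2t.$ Let $C$ be self-dual and assume it projects onto $V.$ Then $C_0=C\cap W$ is
totally isotropic of dimension $t.$ Let $C_0^{\perp}$ be its orthogonal complement in $W.$
The factor space $C_0^{\perp}/C_0$ is nondegenerate of dimension $s,$ and $C/C_0$ is the graph
of a linear map $\phi:V\to C_0^{\perp}/C_0$ satisfying
$\langle\phi u,\phi v\rangle=-\langle u,v\rangle .$ Conversely, each such pair $(C_0,\phi)$
defines a self-orthogonal code of dimension $\ell$ which projects onto $V.$
The number of these codes is therefore $I(s,t)\,q^{s^2}c_1\cdots c_s.$ The number of all
self-dual codes is $I(0,\ell).$ The powers of $q$ cancel, and the probability equals
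$$\prod_{i=t+1}^{\ell}c_{2i}\Bigm/\prod_{i=s+2t+1}^{2\ell}c_i.$$
The numerator is at least $\prod_{i>t}(1-q^{-2i}).$ As $1/c_i\geq 1-q^{-i},$ the reciprocal of
the denominator is at least $1-\sum_{i>s}q^{-i}\geq 1-q^{-s}.$
\end{proof}

\begin{Proposition}
\label{lowerprop}
Let $\kappa,t\geq 0$ and $n=\kappa+2k+2t.$ There is a stabilizer code of length $n$ and
dimension $q^{\kappa}$ such that $p_k\geq(1-q^{-k})\prod_{i>t}(1-q^{-2i}).$
\end{Proposition}
\begin{proof}
Put $s=\kappa+k$ and $\ell=s+t,$ so that $2\ell=n+\kappa .$ Fix a set $R$ of $\kappa$
coordinates of $\ef_Q^{2\ell}.$ Apply Lemma~\ref{countlemma} to $S=R\cup A$ for all $k$-sets
$A$ disjoint from $R,$ and average. We find a self-dual code $C$ which projects onto
$\ef_Q^{R\cup A}$ for at least the stated proportion of the sets $A.$ This proportion is
positive, so $C$ projects onto $\ef_Q^R.$
\par
Let $D$ consist of the vectors of $C$ which vanish on $R,$ with the coordinates in $R$
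deleted. Then $D$ is a self-orthogonal $[n,\ell-\kappa]_Q$-code. The corresponding stabilizer
code has dimension $q^{n-2\ell+2\kappa}=q^{\kappa},$ so $M_k=Q^t.$ If $C$ projects onto
$\ef_Q^{R\cup A},$ then $\mu(A)=Q^{\ell-s}=M_k.$ By Lemmas~\ref{macwlemma}
and~\ref{chilemma} the set $A$ is pure.
\end{proof}

\section{States of odd length}
\label{oddsection}

Consider a state of length $n=2k+1.$ Then $M_k=q$ and $M_{k-1}=q^3.$
Proposition~\ref{upperprop} gives the constant $0.8388\dots$ for qubits. We obtain a better one
by following the chain of subsets one step beyond the middle.
Let $\sigma$ be the proportion of $k$-sets satisfying $1<\chi(A)\leq q.$

\begin{Lemma}
\label{oddlemma1}
$p_k\leq(1-1/Q)(p_k+\sigma)+Q\e .$
\end{Lemma}
\begin{proof}
By Lemma~\ref{chilemma} a $(k+1)$-set has mass $1$ if and only if its complement is pure.
Hence $p_k=\EE_A\,\gamma(A),$ where $A$ runs through the $k$-sets and $\gamma(A)$ is the
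proportion of $b\notin A$ with $\mu(A\cup\lbrace b\rbrace)=1.$ We have
$\mu(A)=q\chi(A)\geq 2.$ If $\chi(A)>q,$ then
$\mu(A\cup\lbrace b\rbrace)\geq\mu(A)/Q>1$ for all $b,$ so $\gamma(A)=0.$
In any case
$$\EE_b\,\mu(A\cup\lbrace b\rbrace)\leq\mu(A)-\gamma(A)(\mu(A)-1).$$
Together with~(\ref{mueq}) this gives
$\gamma(A)(\mu(A)-1)\leq(1-1/Q)(\mu(A)-1+h(A)),$ and therefore
$\gamma(A)\leq 1-1/Q+h(A).$ Sum over the sets with $\chi(A)\leq q$ and apply
Proposition~\ref{heavyprop} with $a=k,$ $c=q.$
\end{proof}

\begin{Lemma}
\label{oddlemma2}
$p_k+\sigma q/(q+1)\leq 1-q^{-3}+Q\e .$
\end{Lemma}
\begin{proof}
Let $H(y)=\max\lbrace Q-y,0\rbrace/(Q-1).$ This function is convex and nonincreasing, with
$H(1)=1$ and $H(q)=q/(q+1).$ The left side of the claim is thus at most the average of
$H\circ\chi$ over the $k$-sets.
\par
Let $A$ be a $(k-1)$-set, $y=\chi(A)$ and $y'=\chi(A\cup\lbrace b\rbrace)\in[y,Qy].$
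If $y>Q,$ then $H(y')=0.$ Let $y\leq Q.$ As $H(Qy)=0,$ convexity shows
$H(y')\leq H(y)(Qy-y')/((Q-1)y).$ By~(\ref{chieq}) we obtain
$$\EE_b\,H(y')\leq H(y)\Bigl(1-\frac{1-h(A)}{q^3y}\Bigr)
\leq H(y)\Bigl(1-\frac{1}{q^3y}\Bigr)+\frac{h(A)}{q^3}.$$
The function $(Q-y)(1-1/(q^3y))$ has derivative $-1+1/(qy^2)<0$ for $y\geq 1.$
The first term on the right is therefore at most $1-q^{-3}.$ Average over $A$ and apply
Proposition~\ref{heavyprop} with $a=k-1,$ $c=Q.$
\end{proof}

\section{Completing the proof}
\label{endsection}

In Theorem~\ref{codetheorem} the assumption $M\geq 1$ implies $k\leq n/2,$ so the upper bound
is Proposition~\ref{upperprop}. If $K=q^{\kappa}$ and $M=q^{2t},$ then $n=\kappa+2k+2t$ and
$\prod_{i\geq 1}(1-q^{-2i}/M)=\prod_{i>t}(1-q^{-2i}).$ The lower bound is then
Proposition~\ref{lowerprop}. The case $K=M=1$ yields Theorem~\ref{maintheorem}.
\par
By Lemma~\ref{chilemma} the average purity of a state on its $k$-sets is $q^{-k}f_k,$ and
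$q^{-k}(1+1/M)=q^{-k}+q^{k-n}.$ Hence Proposition~\ref{purityprop} is the lower bound of
Theorem~\ref{puritytheorem}. For a uniformly random unit vector the expectation of
$\tr\rho_A^2$ is $(q^k+q^{n-k})/(q^n+1),$ by Lubkin's formula~\cite{Lubkin}. This is less than
$q^{-k}+q^{k-n},$ which proves the upper bound.
\par
For the lower bound of Theorem~\ref{oddtheorem} take any unit vector in the code of
Proposition~\ref{lowerprop} with $\kappa=1,$ $t=0.$ For the upper bound,
Lemma~\ref{oddlemma1} gives $\sigma\geq p_k/(Q-1)-o(1).$ Substitution in
Lemma~\ref{oddlemma2} shows
$$p_k\Bigl(1+\frac{q}{(q+1)(q^2-1)}\Bigr)\leq 1-q^{-3}+o(1),$$
which is the stated inequality. All four theorems are now proved.

\end{document}
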